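\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sper}{Sper}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On which affine curves does Waring's theorem hold?}
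\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geq 4$ be even. We determine when every sum of $n$-th powers in the coordinate ring of an affine curve is a sum of boundedly many $n$-th powers. The ground field is any formally real field, and the curve has a nonsingular rational point. This solves a problem of Kowalczyk, who settled the case of the real numbers. For a nonsingular curve a bound exists if and only if all orderings of the field are archimedean, the rational function field has finite Pythagoras number, and the curve has a nonreal point at infinity. Over a number field the last condition alone decides the question, for singular curves as well. In general the singularities impose one more condition, on a finite-dimensional algebra, and we show by an example that it can fail. We also find that real affine surfaces over non-archimedean fields always have infinite Pythagoras number.
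\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $n$ be a positive even integer and $R$ a commutative ring. The {\it Pythagoras number} $p_n(R)$ is the least $N$ such that every sum of $n$-th powers in $R$ is a sum of $N$ such powers. If there is no such $N$, we put $p_n(R)=\infty$. It is immediate that $p_n$ does not increase when we pass to a quotient or a localization of $R$.

Throughout, $k$ is a formally real field and $C$ is a geometrically integral affine curve over $k$ with a nonsingular $k$-rational point $o$. We write $A=k[C]$ and $K=k(C)$. The normalization of $A$ is $\tilde A$, and
$$\fc=\{a\in\tilde A\mid a\tilde A\subseteq A\}$$
is the conductor. Let $\bar C$ be the nonsingular projective curve with function field $K$. A closed point $Q$ of $\bar C$ has a local ring $\cO_Q$, a valuation $v_Q$ and a residue field $k(Q)$. We call $Q$ {\it real} if $k(Q)$ is formally real, and a {\it point at infinity} if it is not in $\Spec\tilde A$. At a real point leading terms of even powers cannot cancel, so
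\begin{equation}\label{nocancel}
v_Q(h_1^n+\cdots+h_N^n)=n\cdot\min_j v_Q(h_j)\qquad (h_j\in K,\ Q \text{ real}).
\end{equation}
Thus the growth of a sum of powers at such a point controls the growth of each summand.

The first of the following questions is Problem 5.3 of Kowalczyk \cite{ko}. The second arises naturally from his results.

\begin{question}\label{q1}
For which $k$ and $C$ is $p_n(k[C])$ finite?
\end{question}

\begin{question}\label{q2}
Does the finiteness of $p_n(k[C])$ depend only on the normalization of $C$?
\end{question}

Some examples show what an answer has to take into account. In all of them $n\geq4$.

\begin{example}\label{ex}
(1) For the affine line, $p_n(k[x])=\infty$ by \cite[Theorem 1.2]{ko}.

\smallskip\noindent
(2) For the circle $x^2+y^2=1$, the number $p_n$ is finite over $\R$ and infinite over a non-archimedean real closed field \cite[Theorem 3.2 and Proposition 3.6]{ko}. We will see that it is finite over $\Q$, but infinite over the subfield $\Q(\pi)$ of $\R$. The reason is that $\Q(\pi)$ also has non-archimedean orderings.

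\smallskip\noindent
(3) The curves $x^3-y^3=1$ and $x^3-2y^3=1$ are isomorphic over $\R$, and there $p_n$ is finite. Over $\Q$, the first has a point at infinity with residue field $\Q(\sqrt{-3})$. The second has a single point at infinity, with residue field $\Q(\sqrt[3]{2})$. We will see that $p_n$ is finite for the first and infinite for the second. So it does not suffice to look at the curve over the real closures of $k$.
\end{example}

We now review what is known. Choi, Dai, Lam and Reznick \cite{cdlr} proved that $p_2$ is finite for affine curves over a real closed field, and that $p_2(\R[x_1,x_2])=\infty$. They asked for the higher Pythagoras numbers of polynomial rings. These are infinite, by Kowalczyk and Vill \cite{kv} in two or more variables and by Kowalczyk \cite{ko} in one. For $n\geq4$ the number $p_n$ is in fact infinite for every affine variety of dimension at least two with a nonsingular $k$-point \cite[Corollary 4.4]{ko}, so curves are the only remaining case. For $k=\R$ and $n\geq4$, Kowalczyk shows that $p_n(k[C])$ is finite if and only if $C$ has a nonreal point at infinity \cite[Theorem 3.2]{ko}, and he notes that the proof works for archimedean real closed fields. In these cases Question \ref{q2} has a positive answer. For fields there is a theorem of Becker \cite{be}: if a formally real field has finite $p_n$ for one even $n$, then it has finite $p_n$ for all even $n$.

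We answer both questions. For $n\geq4$ we prove that $p_n(k[C])$ is finite if and only if the following four conditions hold:
\begin{enumerate}
\item[(C1)] every ordering of $k$ is archimedean;
\item[(C2)] $p_2(k(t))<\infty$;
\item[(C3)] $C$ has a nonreal point at infinity;
\item[(C4)] the finite-dimensional $k$-algebra $A/\fc^{2n}$ has finite $p_n$.
\end{enumerate}
Section \ref{scale} shows that the first three conditions are necessary, by magnifying a neighbourhood of $o$. Section \ref{bounded} shows that they suffice for nonsingular curves, where (C4) is empty. There we follow the method of \cite[Section 2]{ko}, adapted to a ground field with many orderings. Section \ref{sing} treats singular curves and contains the main result, Theorem \ref{main}. We also show there that (C4) is automatic if $k$ has only finitely many orderings. In Section \ref{counter} we construct a curve that satisfies (C1)--(C3) but not (C4), so the answer to Question \ref{q2} is negative. The construction depends on the rational points of an elliptic curve over $k$. Section \ref{surf} records a consequence of Section \ref{scale} for sums of squares on surfaces.

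\section{Rescaling}\label{scale}

The aim of this section is the necessity of (C1), (C2) and (C3). Near a nonsingular point, a strongly magnified variety looks like affine space, where $p_n$ is infinite. The difficulty is to make the summands of a representation converge to polynomials. We do this in all dimensions at once. Magnification under a degree bound is an idea of Scheiderer \cite{sc}, and it is applied to curves in \cite[Proposition 1.6]{ko}. The lemma below also covers non-archimedean fields, where no degree bound is needed.

Let $x=(x_1,\ldots,x_s)$ and $y=(y_1,\ldots,y_m)$. Fix $F\in\Q[x]$ and $N,\Delta\in\N$.

\begin{definition}
Let $R$ be a real closed field and $0<\eta\in R$. An {\it $\eta$-representation} of $F$ over $R$ is an identity
\begin{equation}\label{rep}
(1+e)\Bigl(F-\sum_{j=1}^N H_j^n\Bigr)=\sum_{i=1}^m U_i\,(y_i-G_i),
\end{equation}
where $e,G_i,H_j,U_i\in R[x,y]$ have degree at most $\Delta$, and all coefficients of $e$ and of the $G_i$ have absolute value less than $\eta$.
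\end{definition}

\begin{lemma}\label{limit}
If $F$ has an $\eta$-representation over $\R$ for every $\eta>0$, then $F$ is a sum of $N$ $n$-th powers in $\R[x]$.
\end{lemma}

\begin{proof}
The hypothesis is a first order sentence, so it also holds in the real closed field of real Puiseux series. Apply it there with $\eta$ infinitesimal. For a suitable root $\tau$ of the variable, we obtain an identity \eqref{rep} with coefficients in $\R((\tau))$ and with $e,G_i\in\tau\R[[\tau]][x,y]$.

The map $y\mapsto G(x,y)$ is a contraction of $\R[x][[\tau]]^m$ for the $\tau$-adic metric, so it has a fixed point. Substitute this fixed point for $y$. The right side of \eqref{rep} vanishes and $1+e$ becomes a unit. Hence $F=\sum_j h_j^n$ with $h_j\in\R[x][[\tau]][\tau^{-1}]$. A sum of $n$-th powers of nonzero real polynomials is nonzero, so no $h_j$ involves a negative power of $\tau$. Now put $\tau=0$.
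\end{proof}

\begin{proposition}\label{zoom}
Let $X$ be an affine variety of dimension $s$ over $k$ with a nonsingular $k$-point. Assume one of the following:
\begin{enumerate}
\item[(i)] $k$ has a non-archimedean ordering;
\item[(ii)] for every finite-dimensional subspace $W\subseteq k[X]$ there is a finite-dimensional subspace $V\subseteq k[X]$ such that $\sum_j h_j^n\in W$ implies $h_j\in V$ for all $j$.
\end{enumerate}
Then $p_n(k[X])\geq p_n(\R[x_1,\ldots,x_s])$.
\end{proposition}

\begin{proof}
Suppose $N=p_n(k[X])$ is finite. Embed $X$ in affine $(s+m)$-space so that the given point is the origin and its tangent space is $y=0$. The ideal $I$ of $X$ contains polynomials $y_i-g_i$ ($1\leq i\leq m$), where $g_i$ has no terms of degree below two. They generate $I$ in the local ring of the origin. So there is $u\in k[x,y]$ with $u(0)=0$ and
$$(1+u)I\subseteq (y_1-g_1,\ldots,y_m-g_m).$$

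Let $F$ be a sum of $n$-th powers in $\Q[x]$, and let $\varepsilon\in k^\times$. Then $F(x/\varepsilon)$ is a sum of $N$ $n$-th powers in $k[X]$. This gives an identity
\begin{equation}\label{before}
(1+u)\Bigl(F(x/\varepsilon)-\sum_{j=1}^N h_j^n\Bigr)=\sum_{i=1}^m u_i\,(y_i-g_i)
\end{equation}
in $k[x,y]$. Substituting $(\varepsilon x,\varepsilon y)$ for $(x,y)$ turns it into an identity \eqref{rep} with
$$e=u(\varepsilon x,\varepsilon y),\qquad G_i=\varepsilon^{-1}g_i(\varepsilon x,\varepsilon y).$$
Each coefficient of $e$ and of the $G_i$ has the form $c\varepsilon^r$, where $r\geq1$ and $c$ lies in a fixed finite subset of $k$.

In case (i), choose one $\varepsilon$ that makes all these coefficients infinitesimal for the non-archimedean ordering. Let $\Delta$ bound the degrees in this single identity. Over the real closure of $k$, it is an $\eta$-representation for every rational $\eta>0$. By Tarski's principle there is an $\eta$-representation over $\R$ for each such $\eta$, with the same $\Delta$.

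In case (ii) we may assume that (i) fails, so $k\subseteq\R$. Let $\varepsilon$ run through $1,\frac12,\frac13,\ldots$. The polynomials $F(x/\varepsilon)$ span a finite-dimensional space, so the $h_j$ can be chosen of degree bounded independently of $\varepsilon$. The left sides of \eqref{before} then lie in a finite-dimensional subspace of the ideal $(y_1-g_1,\ldots,y_m-g_m)$. So the $u_i$ can be chosen of bounded degree too. Again we get $\eta$-representations over $\R$ for all $\eta>0$, with a fixed $\Delta$.

In both cases Lemma \ref{limit} shows that $F$ is a sum of $N$ $n$-th powers in $\R[x]$. Every sum of $n$-th powers in $\R[x]$ is a limit of such polynomials $F$ of bounded degree. In a convergent sequence of sums of $N$ powers of bounded degree, the summands have bounded degree and are bounded on the unit cube, so they converge along a subsequence. Therefore $p_n(\R[x])\leq N$.
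\end{proof}

\begin{corollary}\label{nec13}
If $n\geq4$ and $p_n(A)<\infty$, then {\rm(C1)} and {\rm(C3)} hold.
\end{corollary}

\begin{proof}
We have $p_n(\R[x_1])=\infty$ by \cite[Theorem 1.2]{ko}, so (i) and (ii) both fail for $X=C$. The failure of (i) is (C1). Suppose all points at infinity are real. A finite-dimensional $W\subseteq A$ lies in the Riemann--Roch space $\mathcal L(D)$ of an effective divisor $D$ supported at infinity. By \eqref{nocancel}, condition (ii) holds with $V=\mathcal L(D)\cap A$, a contradiction.
\end{proof}

The {\it level} of a nonreal field is the least number of squares that add up to $-1$. We use the theorem of Milnor and Pfister that (C2) holds if and only if the levels of the nonreal finite extensions of $k$ are bounded \cite[Chapter XI, \S5]{lam}.

\begin{proposition}\label{nec2}
If $p_n(A)<\infty$ for some even $n$, then {\rm(C2)} holds.
\end{proposition}

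\begin{proof}
The field $K$ is formally real, because of the point $o$, and $p_n(K)\leq p_n(A)$. By Becker's theorem, $N=p_2(K)$ is finite.

Let $Q$ be a nonreal point of $\bar C$ with uniformizer $\pi$. Choose units $a_i\in\cO_Q$ with $v_Q(1+\sum a_i^2)\geq1$. After replacing $a_1$ by $a_1+\pi$ if necessary, this value is exactly $1$. So a sum of $N$ squares in $K$ has odd value at $Q$. Taking leading terms, we see that the form $N\langle1\rangle$ is isotropic over $k(Q)$.

Now let $k'$ be a nonreal finite extension of $k$. It is the residue field of a closed point of $\PP^1_k$. By Riemann--Roch there is a function whose only pole is $o$ and has odd order. It defines a morphism $\bar C\to\PP^1_k$ of odd degree. The fibre over our closed point therefore contains a point $Q$ with $[k(Q):k']$ odd, and $Q$ is nonreal. By Springer's theorem on odd degree extensions, $N\langle1\rangle$ is isotropic over $k'$. So $k'$ has level less than $N$.
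\end{proof}

\section{Bounded polynomials}\label{bounded}

This section proves that (C1)--(C3) suffice when $C$ is nonsingular. We begin with squares. The following lemma is the Cassels--Pfister theorem in lattice form; compare \cite{ge} and \cite[Theorem 2.7]{cdlr}.

\begin{lemma}\label{squares}
Assume {\rm(C2)}. If $R$ is a finitely generated $k$-algebra which is a domain of dimension one, then $p_2(R)<\infty$.
\end{lemma}

\begin{proof}
By Noether normalization, $R$ is a free module of some finite rank $r$ over a polynomial ring $k[t]$. Put $N=r\cdot p_2(k(t))$. Expanding in a basis, it suffices to show that a sum $q$ of squares of linear forms in $r$ variables over $k[t]$ is a sum of $N$ such squares.

Over $k(t)$ the form $q$ can be diagonalized, and the diagonal entries are sums of squares. So there is a linear map $\varphi\colon k(t)^r\to k(t)^N$ with $q(v)=\varphi(v)\cdot\varphi(v)$, for the standard inner product. The lattice $\varphi(k[t]^r)$ is integral, meaning that its inner products lie in $k[t]$. Since the inner product is anisotropic, this lattice is contained in a maximal integral lattice $M$ of rank $N$.

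Let $\pi\in k[t]$ be a prime. If $w\in M$ satisfies $w\cdot M\subseteq\pi k[t]$ and $w\cdot w\in\pi^2k[t]$, then $M+k[t]\pi^{-1}w$ is integral, so $w\in\pi M$. Diagonalize the localization of $M$ at $\pi$, with entries $\pi^{e_i}u_i$ and units $u_i$. The observation just made shows that all $e_i\leq1$, and that the second residue form $\langle\bar u_i\mid e_i=1\rangle$ is anisotropic. But the second residue form of $N\langle1\rangle$ is zero in the Witt group. Hence all $e_i=0$, and $M$ is unimodular.

By Harder's theorem, a unimodular lattice over $k[t]$ is extended from a form over $k$ \cite[Chapter 6, \S3]{scha}. That form becomes $N\langle1\rangle$ over $k(t)$, so it is $N\langle1\rangle$. Thus $M$ is isometric to $k[t]^N$. Composing $\varphi$ with this isometry gives the claim.
\end{proof}

\begin{remark}
Together with Proposition \ref{nec2}, this answers Question \ref{q1} for $n=2$: the number $p_2(k[C])$ is finite if and only if (C2) holds.
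\end{remark}

For the rest of this section we assume (C1)--(C3). Remove from $\bar C$ the nonreal points at infinity, and call the result $Y$. By (C3) the curve $Y$ is affine. Its coordinate ring $B$ is a Dedekind domain, and consists of the elements of $\tilde A$ that stay bounded at all real points at infinity. Let
$$Z=\Hom(B,\R)$$
be the space of all ring homomorphisms, with the topology of pointwise convergence. It collects the real points of $Y$ for all orderings of $k$ simultaneously. Elements of $B$ are continuous functions on $Z$. Write $\Sigma$ for the set of sums of squares in $B$.

\begin{lemma}\label{arch}
For every $b\in B$ there is $r\in\N$ with $r\pm b\in\Sigma$.
\end{lemma}

\begin{proof}
We first check that $b$ is bounded by an integer at each point of the real spectrum $\Sper B$. Orderings of finite extensions of $k$ are archimedean by (C1). For an ordering of $K$, the convex hull of $\Z$ is a valuation ring that contains $k$ and has a formally real residue field. So it equals $K$, or $\cO_Q$ for a real point $Q$. All real points lie in $Y$, so it contains $B$. As $\Sper B$ is compact, one integer bounds $b$ on all of it.

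The rest is W\"ormann's argument \cite{bw}. Let $b_1,\ldots,b_m$ generate the $k$-algebra $B$, put $\beta=\sum b_i^2$, and choose $r\in\N$ with $r-\beta>0$ on $\Sper B$. By the Positivstellensatz there is $\sigma\in\Sigma$ with $(1+\sigma)(r-\beta)\in\Sigma$. Put $T=\Sigma+(r-\beta)\Sigma$, so that $(1+\sigma)T\subseteq\Sigma$.

The elements $b$ with $c\pm b\in T$ for some $c\in\N$ form a subring. It contains the $b_i$. It also contains $k$: by (C1) and compactness of the space of orderings, $c\pm b$ is totally positive for $b\in k$ and large $c$. So this subring is $B$, and $c-\sigma\in T$ for some $c\in\N$. Now
$$c+\tfrac{c^2}{4}-\sigma=(1+\sigma)(c-\sigma)+\bigl(\sigma-\tfrac c2\bigr)^2\in\Sigma,$$
$$r+r\sigma-\beta=(1+\sigma)(r-\beta)+\sigma\beta\in\Sigma.$$
Adding $r$ times the first element to the second gives $r(1+c+\frac{c^2}{4})-\beta\in\Sigma$. So the argument just given for $T$ applies to $\Sigma$.
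\end{proof}

It follows that $Z$ is compact. By the Kadison--Dubois representation theorem, every element of $B$ that is strictly positive on $Z$ lies in $\Sigma$ \cite[Chapter 5]{ma}. By the Stone--Weierstrass theorem, the elements of $B$ are dense among the continuous functions on $Z$.

The next two lemmas are the counterparts of Lemma 2.2 and Proposition 2.1 of \cite{ko}, where the ground field is $\R$. We include the proofs, since all constants now have to be rational.

\begin{lemma}\label{positive}
There is $L\in\N$ such that every $b\in B$ which is strictly positive on $Z$ is a sum of $L$ $n$-th powers in $B$.
\end{lemma}

\begin{proof}
Let $p=p_2(B)$, which is finite by Lemma \ref{squares}. Following Hilbert \cite{hi}, consider the form
$$\Phi=\bigl(\tfrac12(z^2+x_0^2+\cdots+x_p^2)\bigr)^{n/2}.$$
It is a positive multiple of the average of $\lambda^n$ over all linear forms $\lambda$ of norm one. These powers span the space of forms of degree $n$, so $\Phi$ is an interior point of the convex cone they generate. The same is true of $\Phi+\delta z^{n-1}x_0$ for a small rational $\delta>0$. An interior point already lies in the cone generated by the powers of rational linear forms. By Carath\'eodory's theorem it is a positive combination of linearly independent ones, and the coefficients are then rational. Positive rationals are sums of $n$-th powers in $\Q$. So $\Phi+\delta z^{n-1}x_0$ is a sum of $n$-th powers of rational linear forms, say $L-1$ of them.

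Let $v\in B$ with $|v|<1$ on $Z$. Then $1-v^2=v_1^2+\cdots+v_p^2$ with $v_i\in B$. Substituting $z=1$, $x_0=v$ and $x_i=v_i$ shows that $1+\delta v$ is a sum of $L-1$ $n$-th powers.

Finally let $b>0$ on $Z$. Choose a rational $\rho>0$ with $\rho^n<b$ on $Z$. Approximating the function $(b-\rho^n)^{1/n}$, we find $g\in B$ with $|b-\rho^n-g^n|<\delta\rho^n$ on $Z$. Then $b=g^n+\rho^n(1+\delta v)$ with $v\in B$ and $|v|<1$ on $Z$.
\end{proof}

We fix this number $L$.

\begin{lemma}\label{lift}
Let $f=\sum_i g_i^n\neq0$ with $g_i\in K$, and let $I=\sum_i Bg_i$. Let $\fa\neq0$ be an ideal of $B$, and put $J=\fa I$. If $g\in K$ satisfies $f-g\in J^n$, then
$$f=\vartheta^n g+h_1^n+\cdots+h_{2L}^n$$
for some $\vartheta\in1+\fa$ and $h_j\in J$.
\end{lemma}

\begin{proof}
Since $B$ is a Dedekind domain, we can write $J=(x_1,x_2)$ and $I^{-1}=(z_1,z_2)$. Comparing valuations gives $J^n=(x_1^n,x_2^n)$, so $f-g=a_1x_1^n+a_2x_2^n$ with $a_j\in B$. For a rational $\delta>0$ put
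$$w=\delta(z_1^n+z_2^n),\qquad \theta=1-w(x_1^n+x_2^n)=1-\delta\sum_{i,j}(z_ix_j)^n\in1+\fa.$$
We take $\delta$ so small that $\frac12\leq\theta\leq1$ on $Z$. The products $z_ig_j$ generate the unit ideal, so $wf=\delta\sum(z_ig_j)^n$ lies in $B$ and is strictly positive on $Z$.

For $\mu\in\N$, splitting $f=\theta^\mu f+(1-\theta^\mu)f$ gives
$$f=\theta^\mu g+d_1x_1^n+d_2x_2^n,\qquad d_j=\theta^\mu a_j+wf\,(1+\theta+\cdots+\theta^{\mu-1}).$$
On $Z$ we have $d_j\geq\theta^\mu(a_j+\mu wf)$, which is strictly positive for large $\mu$. Take a large multiple $\mu$ of $n$, put $\vartheta=\theta^{\mu/n}$, and apply Lemma \ref{positive} to $d_1$ and $d_2$.
\end{proof}

\begin{corollary}\label{smooth}
Every sum $\sum_i g_i^n$ with $g_i\in K$ is a sum of $2L$ $n$-th powers of elements of $\sum_i Bg_i$. In particular $p_n(\tilde A)\leq2L$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lift} with $\fa=B$ and $g=0$, and note that $B\subseteq\tilde A$.
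\end{proof}

\section{Singular curves}\label{sing}

We now pass from $\tilde A$ to $A$. The precision needed at a singular point depends on how strongly the given summands vanish there, and this order is unbounded. The point of the next proof is that one fixed quotient of $A$ is nevertheless enough.

\begin{proposition}\label{conductor}
Assume {\rm(C1)--(C3)}. Then $p_n(A)\leq p_n(A/\fc^{2n})+4L$.
\end{proposition}

\begin{proof}
We may assume that $D=p_n(A/\fc^{2n})$ is finite. Put $c_Q=v_Q(\fc)$ for $Q\in\Spec\tilde A$, and $c_Q=0$ for the other points of $Y$. Let $T$ be the finite set where $c_Q>0$. Let $\fa$ be the ideal of $B$ with $v_Q(\fa)=c_Q$ for all $Q\in Y$. Then $\fa\subseteq\fc$.

Let $f=\sum_i g_i^n\neq0$ with $g_i\in A$. Put $I=\sum_i Bg_i$, $J=\fa I$ and $m_Q=v_Q(I)$. Then $m_Q\geq0$ on $\Spec\tilde A$, and $v_Q(J^n)=n(m_Q+c_Q)$. Choose $G_1,\ldots,G_D\in A$ with
$$f\equiv G_1^n+\cdots+G_D^n \pmod{\fc^{2n}}.$$
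Put $N=D+2L$, and $G_j=0$ for $D<j\leq N$. We claim that for each $Q\in T$ there are $u_{1,Q},\ldots,u_{N,Q}\in\cO_Q$ with
\begin{equation}\label{local}
v_Q\Bigl(f-\sum_j u_{j,Q}^n\Bigr)\geq n(m_Q+c_Q),\qquad v_Q(u_{j,Q}-G_j)\geq c_Q.
\end{equation}
There are three cases.

\smallskip\noindent
(1) $m_Q\leq c_Q$. Take $u_{j,Q}=G_j$.

\smallskip\noindent
(2) $m_Q>c_Q$ and $Q$ is real. Then $v_Q(\sum G_j^n)\geq nc_Q$, so $v_Q(G_j)\geq c_Q$ for all $j$ by \eqref{nocancel}. By Corollary \ref{smooth}, $f$ is a sum of $N$ $n$-th powers of elements of $I$. These elements have value at least $m_Q>c_Q$ at $Q$, so they serve as the $u_{j,Q}$.

\smallskip\noindent
(3) $m_Q>c_Q$ and $Q$ is nonreal. Write $f-\sum G_j^n=\pi^{nc_Q}b$, with a uniformizer $\pi$ and $b\in\cO_Q$. Choose $b'\in B$ with $v_Q(b-b')\geq nm_Q$. Let $y_1,y_2$ generate the ideal $\{y\in B\mid v_Q(y)\geq nm_Q\}$. They have no common zero in $Z$, because $k(Q)$ does not embed in $\R$. After adding a large integer multiple of $y_1^2+y_2^2$, we may thus assume $b'>0$ on $Z$. By Lemma \ref{positive}, $b'=b_1^n+\cdots+b_L^n$ with $b_j\in B$. Take for the $u_{j,Q}$ the elements $G_1,\ldots,G_D,\pi^{c_Q}b_1,\ldots,\pi^{c_Q}b_L$, followed by zeros.

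\smallskip
This proves the claim. By the approximation theorem for the Dedekind domain $B$, there are $u_1,\ldots,u_N\in K$ with
$$v_Q(u_j-u_{j,Q})\geq n(m_Q+c_Q)\ \text{ for } Q\in T,\qquad v_Q(u_j)\geq m_Q\ \text{ for } Q\in Y\setminus T.$$
Then $u_j\in\tilde A$. By \eqref{local} we have $u_j-G_j\in\fc$, so $u_j\in A$.

Put $g=\sum_j u_j^n$. At each $Q\in T$ the difference $f-g$ has value at least $v_Q(J^n)$, by \eqref{local}. At the other points of $Y$ this holds for $f$ and $g$ separately. So $f-g\in J^n$, and Lemma \ref{lift} gives
$$f=\sum_{j=1}^N(\vartheta u_j)^n+\sum_{j=1}^{2L}h_j^n.$$
Here $\vartheta\in1+\fc\subseteq A$ and $h_j\in\fa I\subseteq\fc\subseteq A$.
\end{proof}

\begin{theorem}\label{main}
Let $k$ be a formally real field, let $C$ be a geometrically integral affine curve over $k$ with a nonsingular $k$-point, and let $n\geq4$ be even. Then $p_n(k[C])$ is finite if and only if {\rm(C1)}, {\rm(C2)}, {\rm(C3)} and {\rm(C4)} hold.
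\end{theorem}

\begin{proof}
The first three conditions are necessary by Corollary \ref{nec13} and Proposition \ref{nec2}. The fourth is necessary because it concerns a quotient of $A$. They are sufficient by Proposition \ref{conductor}.
\end{proof}

\begin{proposition}\label{finite}
If $k$ has only finitely many orderings, then {\rm(C1)--(C3)} imply {\rm(C4)}.
\end{proposition}

\begin{proof}
A totally positive element of $k$ is strictly positive on $Z$. Applying Lemma \ref{positive} and evaluating at $o$, we see that it is a sum of $L$ $n$-th powers in $k$.

Let $\nu$ be the number of orderings, let $r=\dim_k A/\fc^{2n}$, and let $f=\sum_{i\in S}g_i^n$ in $A/\fc^{2n}$. Choose $S_0\subseteq S$ so that the $g_i^n$ with $i\in S_0$ are a basis for the span of all $g_i^n$. For each ordering $\sigma$, apply Carath\'eodory's theorem over the ordered field $(k,\sigma)$. It writes $f-\frac12\sum_{i\in S_0}g_i^n$ as a $\sigma$-nonnegative combination of the $g_i^n$ with $i$ in a set $S_\sigma$ of size at most $r$.

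Put $S'=S_0\cup\bigcup_\sigma S_\sigma$ and consider the affine space
$$\Bigl\{c\in k^{S'}\ \Big|\ \sum_{i\in S'}c_ig_i^n=f\Bigr\}.$$
For each $\sigma$ it has a point whose coordinates are $\sigma$-nonnegative, and $\sigma$-positive on $S_0$. Since $S_0$ indexes a basis, a small perturbation within the affine space makes all coordinates $\sigma$-positive. By weak approximation for the $\nu$ archimedean orderings, there is a point whose coordinates are totally positive. Hence $f$ is a sum of $(\nu+1)rL$ $n$-th powers.
\end{proof}

\begin{corollary}\label{number}
Let $n\geq4$. Assume that $k$ is a number field, or that $k$ is algebraic over $\Q$ and $C$ is nonsingular. Then $p_n(k[C])<\infty$ if and only if $C$ has a nonreal point at infinity.
\end{corollary}

\begin{proof}
An algebraic extension of $\Q$ satisfies (C1). It satisfies (C2) because nonreal number fields have level at most $4$. Now apply Theorem \ref{main} and Proposition \ref{finite}.
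\end{proof}

The remaining assertions of Example \ref{ex} follow from Corollaries \ref{nec13} and \ref{number}.

\section{A counterexample}\label{counter}

Here we show that (C4) cannot be dropped from Theorem \ref{main}. Let $n\geq4$, and let
$$k=\bigcup_{r\geq1}\Q\bigl(\cos(2\pi/2^r)\bigr)$$
be the cyclotomic $\Z_2$-extension of $\Q$. It is totally real and satisfies (C1) and (C2). We use a theorem of Kato \cite[Theorem 14.4]{ka}, which rests on work of Rohrlich \cite{ro}: for every elliptic curve $E$ over $\Q$, the group $E(k)$ is finitely generated.

Let $E$ be the curve $y^2=x^3-2$. It has infinitely many rational points, since $(3,5)$ has infinite order. The map $(x,y)\mapsto(1:x:y:x^2)$ identifies $E$ with the intersection of the two quadrics
$$q_1=b_0b_3-b_1^2,\qquad q_2=b_2^2-b_1b_3+2b_0^2$$
in $\PP^3$. By Kato's theorem there is a number field $k_0\subseteq k$ with $E(k)=E(k_0)$.

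\begin{proposition}\label{forms}
For every $M$ there is a sum of $n$-th powers of linear forms in $k[x_0,\ldots,x_3]$ which is not a sum of fewer than $M$ such powers.
\end{proposition}

\begin{proof}
For $b\in k^4$ write $\lambda_b=\sum b_ix_i$ and $|b|^2=\sum b_i^2$. Choose $a_1,\ldots,a_M\in\Q^4$ representing distinct points of $E(\Q)$, and put
$$h_i(b)=|b|^{n-2}\Bigl(|b|^2-\frac{(a_i\cdot b)^2}{|a_i|^2}\Bigr).$$
The quotient $h_i(b)/|b|^n$ is a nonnegative continuous function on $\PP^3(\R)$, and its only zero is $[a_i]$. Choose $\eta>0$ so small that the sets $\Omega_i\subseteq\PP^3(\R)$ where it is less than $\eta$ are pairwise disjoint.

Since $k$ is totally real and of infinite degree over $k_0$, there are $M$ distinct embeddings $\sigma_1,\ldots,\sigma_M\colon k\to\R$ that agree on $k_0$. By weak approximation choose $\gamma_1,\ldots,\gamma_M\in k$ with $\sigma_i(\gamma_l)$ close to $1$ for $l=i$ and close to $0$ for $l\neq i$. As $h_i(a_i)=0$, we can arrange that
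\begin{equation}\label{conc}
\sum_l\sigma_i(\gamma_l)^n\,h_i(a_l)<\eta\sum_l\sigma_i(\gamma_l)^n\,|a_l|^n\qquad(1\leq i\leq M).
\end{equation}

Put $F=\sum_l(\gamma_l\lambda_{a_l})^n$, and suppose $F=\sum_{j=1}^N\lambda_{b_j}^n$ with nonzero $b_j\in k^4$. Comparing coefficients shows that
\begin{equation}\label{apolar}
\sum_l\gamma_l^n\,h(a_l)=\sum_j h(b_j)
\end{equation}
for every form $h$ of degree $n$ over $\Q$. First take $h=(q_1^2+q_2^2)\,|b|^{n-4}$. The left side vanishes and $k$ is formally real, so each $[b_j]$ lies in $E(k)=E(k_0)$. Consequently the real point $\beta_j=[\sigma_i(b_j)]$ does not depend on $i$.

Now apply $\sigma_i$ to \eqref{apolar}, for $h=h_i$ and for $h=|b|^n$. With \eqref{conc} this gives
$$\sum_j h_i(\sigma_i(b_j))<\eta\sum_j|\sigma_i(b_j)|^n.$$
So each $\Omega_i$ contains some $\beta_j$. These sets are disjoint, and hence $N\geq M$.
\end{proof}

Put $e_i=(n+1)^4+(n+1)^i$ for $0\leq i\leq3$. Let $C$ be the curve over $\Q$ with coordinate ring
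$$\Q\bigl[t^{e_0},t^{e_1},t^{e_2},t^{e_3},(1+t^{2e_0})^{-1}\bigr].$$
It is geometrically integral, and $t=1$ is a nonsingular rational point. The zeros of $1+t^{2e_0}$ give nonreal points at infinity over every formally real field.

\begin{theorem}\label{example}
The curve $C$ over $k$ satisfies {\rm(C1)--(C3)}, but $p_n(k[C])=\infty$. On the other hand, $p_n$ is finite for the normalization of $k[C]$, and also for $k'[C]$ whenever $k'\subseteq k$ is a number field.
\end{theorem}

\begin{proof}
Only the equality $p_n(k[C])=\infty$ remains to be shown, by Corollary \ref{number}. The kernel of the map $k[x_0,\ldots,x_3]\to k[t]$, $x_i\mapsto t^{e_i}$, is spanned by the binomials $x^\alpha-x^\beta$ with $\sum\alpha_ie_i=\sum\beta_ie_i$. If $|\alpha|\leq n$, then the digits of $\sum\alpha_ie_i$ in base $n+1$ are $|\alpha|,\alpha_3,\alpha_2,\alpha_1,\alpha_0$. In that case $\sum\alpha_ie_i<(n+1)^5$, so $|\beta|\leq n$ as well, and $\alpha=\beta$. Thus the kernel lies in $\fm^{n+1}$, where $\fm=(x_0,\ldots,x_3)$.

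Since $1+x_0^2$ is a unit modulo $\fm^{n+1}$, the ring $\Lambda=k[x_0,\ldots,x_3]/\fm^{n+1}$ is a quotient of $k[C]$. Let $F$ be one of the forms of Proposition \ref{forms}, and suppose it is a sum of $N$ $n$-th powers in $\Lambda$. The summands have constant term zero, because $k$ is formally real. So $F$ is the sum of the $n$-th powers of their linear parts, and $N\geq M$. As $M$ was arbitrary, $p_n(\Lambda)=\infty$.
\end{proof}

\begin{remark}
For singular curves over fields with infinitely many orderings, we do not have a more explicit form of (C4). The example indicates that such a description would have to involve rational points over $k$ of varieties other than $C$.
\end{remark}

\section{Surfaces}\label{surf}

We close with the case $n=s=2$ of Proposition \ref{zoom}. It bears on the question, going back to \cite{cdlr}, of which real affine surfaces have infinite Pythagoras number. For an affine variety $X$ over $\R$, embedded with coordinates $x$, consider the spaces
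$$\cB_d=\bigl\{h\in\R[X]\ \big|\ h/(1+\|x\|)^d\text{ is bounded on }X(\R)\bigr\}.$$
This is the filtration by growth studied by Mondal and Netzer \cite{mn}.

\begin{corollary}
Let $X$ be an affine surface over a formally real field $k$, with a nonsingular $k$-point. Then $p_2(k[X])=\infty$ in each of the following cases:
\begin{enumerate}
\item $k$ has a non-archimedean ordering;
\item $k=\R$, and all the spaces $\cB_d$ are finite-dimensional.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case, condition (i) of Proposition \ref{zoom} holds. In the second, every finite-dimensional $W$ lies in some $\cB_{2d}$, and $\sum h_j^2\in\cB_{2d}$ forces $h_j\in\cB_d$. So condition (ii) holds. Finally $p_2(\R[x_1,x_2])=\infty$ by \cite{cdlr}.
\end{proof}

Over a non-archimedean real closed field this covers every surface with a nonsingular point over that field, the sphere included. Over $\R$ it is only a partial result, and it says nothing about surfaces that carry nonconstant bounded polynomials.

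\end{document}
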